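\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\col}{\colon}
\newcommand{\Shift}{\mathsf{\Sigma}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Pf}{\mathsf{P}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathsf{R}Hom}}
\newcommand{\RH}{\mathsf{R}\mathcal{H}om}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dt}[1]{\otimes^{\mathsf L}_{#1}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\xra}{\xrightarrow}
\newcommand{\ov}{\overline}
\newcommand{\Se}{S^{\mathsf e}}

\theoremstyle{plain}
\newtheorem{itheorem}{Theorem}
\newtheorem{subtheorem}{Theorem}[subsection]
\newtheorem{subproposition}[subtheorem]{Proposition}
\newtheorem{sublemma}[subtheorem]{Lemma}
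\newtheorem{subcorollary}[subtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{subdefinition}[subtheorem]{Definition}
\newtheorem{subexample}[subtheorem]{Example}
\newtheorem{chunk}{}[section]
\theoremstyle{remark}
\newtheorem{subremark}[subtheorem]{Remark}
\numberwithin{equation}{subtheorem}

\begin{document}

\title[Vanishing of cohomology in flat families]{The conjectures of Tachikawa and of\\ Auslander and Reiten in flat families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Auslander--Reiten conjecture for relatively perfect complexes, and the commutative Tachikawa conjecture, on the source of a flat map with an arbitrary noetherian target, under a hypothesis on a single fiber. Golod rings, Burch rings and fiber products satisfy that hypothesis. In both cases the relevant cohomology is shown to have bounded gaps. The proofs use divided powers to transfer non-vanishing from a fiber to the Hochschild homology of an endomorphism complex on the total space.
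\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

This paper deals with the question whether vanishing of cohomology suffices to recognize Gorenstein maps and perfect complexes on noetherian schemes.

Avramov, Iyengar and Lipman \cite{AIL} characterize invertible complexes on a scheme $X$ as those that are semidualizing and derived $\OO_X$-reflexive. A flat map $f\col X\to Y$ is therefore Gorenstein precisely when $f^!\OO_Y$ is derived $\OO_X$-reflexive. Derived reflexivity consists of a boundedness condition and a biduality isomorphism. One would like to know that boundedness alone suffices. By \cite{AILN}, the complex in question computes Hochschild cohomology: with $\delta$ the diagonal of $f$,
\[
\RH_X(f^!\OO_Y,\OO_X)\simeq\delta^!\OO_{X\times_YX}.
\]

The local form of this problem is the \emph{commutative Tachikawa conjecture} of Avramov, Buchweitz and \c{S}ega \cite{ABS}: a local ring $R$ with a suitably normalized dualizing complex $D$ is Gorenstein if $\Ext^i_R(D,R)=0$ for $i>0$. Its companion is the \emph{Auslander--Reiten conjecture} \cite{AR}: a finite $R$-module $M$ is free if $\Ext^i_R(M,M\oplus R)=0$ for $i>0$.

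We do not settle either conjecture for all rings. We prove strong forms of both for flat families, with a hypothesis on one fiber and \emph{no hypothesis on the base}. Comparison with earlier work is made at the end of this Introduction.

\medskip

Let $f\col X\to Y$ be a flat map, essentially of finite type. The \emph{pointed fiber} $A_x$ at a point $x\in X$ is the local ring of $X\times_Y\Spec k(x)$ at the rational point defined by~$x$. When $k(x)=k(f(x))$ it is just the local ring of the fiber at $x$.

In Section 1 we introduce the condition to be imposed on $A_x$. Over a local ring $A$ with residue field $k$, a morphism in the derived category is a \emph{ghost} if it induces zero on $\Tor^A(k,-)$. A class in $\Ext_A(k,A)$ is a \emph{primitive Bass class} if it is not a composition of two ghosts. Such classes exist over Golod rings, over Burch rings, and over rings with quasi-decomposable maximal ideal.

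A sequence of modules \emph{has bounded gaps} if there is an integer $w$ such that, from some point on, no $w$ consecutive terms vanish. In particular, infinitely many terms are then nonzero. The following result is Theorem~\ref{global AR}.

\begin{itheorem}\label{iAR}
Let $f\col X\to Y$ be flat, and let $x\in X$ be a point such that $A_x$ has a primitive Bass class. Set $R=\OO_{X,x}$.

If a complex $F$ is perfect relative to $f$, then either $F_x$ is perfect over $R$, or the sequence $\Ext^i_R(F_x,F_x\oplus R)$ has bounded gaps.
\end{itheorem}

For dualizing complexes more is true. It is enough for the special fiber to occur in one step of a composition; see Theorem~\ref{global Tachikawa}.

\begin{itheorem}\label{iTa}
Let $Z\xra{g}X\xra{f}Y$ be scheme-maps, with $f$ flat and $g$ perfect. Let $z\in Z$ be a point such that $A_{g(z)}$ is not Gorenstein and has a primitive Bass class. Set $R=\OO_{Z,z}$.

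If $C$ is a dualizing complex for $R$, or is the stalk at $z$ of $(fg)^!\OO_Y$, then the sequence $\Ext^i_R(C,R)$ has bounded gaps.
\end{itheorem}

For the maps in the next statement, which is Corollary~\ref{Gorenstein maps}, this answers the question raised above.

\begin{itheorem}
Let $f\col X\to Y$ be a flat map, each of whose pointed fibers is Gorenstein or has a primitive Bass class. The following conditions are equivalent.
\begin{enumerate}[\quad\rm(i)]
\item The map $f$ is Gorenstein.
\item The complex $\delta^!\OO_{X\times_YX}$ has bounded cohomology.
\item The complex $f^!\OO_Y\dt Xf^!\OO_Y$ has bounded cohomology.
\end{enumerate}
\end{itheorem}

The hypothesis holds, over any base, for finite flat maps of degree at most five, and for flat families of Cohen--Macaulay subschemes of codimension two in a smooth scheme.

\medskip

When $Y$ is regular, restriction to a fiber is given by a Koszul complex. Boundedness of cohomology then passes to the fibers, and such questions reduce to the case of a base field. Over a singular base that reduction is not available. Section 2 supplies a substitute for it.

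Let $K\to S$ be a flat local homomorphism with singular fiber $A$ and with trivial extension of residue fields. Let $N$ be a relatively perfect complex, and $N^\dagger$ its dual with respect to the relative dualizing complex. The Hochschild complex of $S$ maps to that of $\RHom_K(N,N)$, and the latter is $N^\dagger\dt SN$. Suppose that a nonzero class in $\Ext_A(k,k)$ factors through the fiber of $N$. We show that the map then remains nonzero, modulo the maximal ideal, on cycles built from arbitrarily high divided powers of an element of degree two. These cycles need not lift to cycles over $S$. However, they lie in reductions of \emph{subcomplexes of bounded width} that are defined over $S$. This forces the homology of $N^\dagger\dt SN$ to have bounded gaps; see Theorem~\ref{key}.

In Section 3 we apply that result to truncations of minimal resolutions, and globalize. The facts that we use from duality theory and about Tate resolutions are stated in the appendices.

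\medskip

We close with an account of earlier work.

Avramov, Buchweitz and \c{S}ega \cite{ABS} proved their conjecture for several classes of rings, including generically Gorenstein rings and Golod rings. Lyle, Monta\~no and Sather-Wagstaff \cite{LMS} treat positively graded rings, and \cite{TP} approaches the conjecture through Tor-persistence. Criteria for flat Gorenstein maps in terms of Hochschild cohomology are due to Avramov and Iyengar \cite{AI2}. B\"ohmler and Marczinzik \cite{BM} show that $\dim R+1$ consecutive vanishing modules do not suffice in general. For noncommutative artin algebras the Auslander--Reiten conjecture is false \cite{OAI}.

When the base is a field, eventual vanishing of $\Ext(M,M\oplus R)$ is known to force finite projective dimension over the three classes of rings named above; see \cite{JS}, \cite{DKT} and \cite{NT}, and also \cite{AINS}. What is new in Theorems~\ref{iAR} and~\ref{iTa} is the passage to an arbitrary base. The total space need not belong to any of those classes, and its base need not be known to satisfy either conjecture.

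Several ingredients of the proofs are borrowed. The computation of Hochschild homology is the reduction theorem of Avramov, Iyengar, Lipman and Nayak \cite{AILN}. The use of divided powers of variables of degree two to bound gaps comes from the smoothness criteria of Avramov and Vigu\'e-Poirrier \cite{AVP} and of Avramov and Iyengar \cite{AI1}. The derivations in Lemma~\ref{powers} are Gulliksen's. Lemma~\ref{truncation} rests on the pairing of Bass classes with Tor studied by Lescot \cite{Le} and by Avramov and Veliche \cite{AV}.

\section{Primitive Bass classes}

\emph{Rings are commutative and noetherian. In this section $(A,\fm,k)$ is a local ring.}

\smallskip

Complexes of modules are indexed homologically, so ``bounded below'' means zero in low homological degrees. The derived category of $A$ is $\D(A)$, its suspension is $\Shift$, and $\D^{\mathsf b}_{\mathsf f}(A)$ is the subcategory of complexes with finite total homology. For a complex $F$, we write $F_{\le n}$ for the subcomplex of terms of degree at most $n$, and $F_{>n}=F_{\ge n+1}$ for the quotient.

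\subsection{Ghosts}

\begin{subdefinition}
A morphism $\phi$ in $\D(A)$ is a \emph{ghost} if $\HH(k\dt A\phi)=0$.

A \emph{primitive Bass class} of $A$ is a morphism $k\to\Shift^sA$ in $\D(A)$, for some integer~$s$, that is not a composition of two ghosts.
\end{subdefinition}

\begin{subremark}\label{ghosts}
Ghosts form an ideal in $\D(A)$, and are preserved by derived base change along local homomorphisms. There are natural isomorphisms
\[
\Hom_{\D(A)}(V,\Shift^tk)\cong\Hom_k(\HH_t(k\dt AV),k).
\]
Thus $\phi\col U\to V$ is a ghost if and only if $b\phi=0$ for all $t$ and all $b\col V\to\Shift^tk$.

In particular, every ghost with target $\Shift^sA$ lifts to $\Shift^s\fm$. It follows that if a morphism $k\to\Shift^sA$ is not primitive, then it lifts to a \emph{ghost} $k\to\Shift^s\fm$.
\end{subremark}

\subsection{Existence}

We count regular rings among the Golod rings.

\begin{subproposition}\label{examples}
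The ring $A$ has a primitive Bass class in each of the following cases.
\begin{enumerate}[\quad\rm(1)]
\item $A$ is Golod.
\item $A\cong P/I$ for some local ring $(P,\fn)$ and some ideal with $\fn(I:\fn)\ne\fn I$.
\item $\fm$ is a direct sum of two nonzero ideals.
\item The completion $\widehat A$ has a primitive Bass class.
\item $A/(t)$ has a primitive Bass class for some non-zero-divisor $t\in\fm$.
\end{enumerate}
\end{subproposition}

\begin{proof}
(1). Let $\KK$ be the Koszul complex on a minimal generating set of $\fm$. We first recall why the map
\begin{equation}\label{Levin}
\HH(\KK\otimes_A\fm)\longrightarrow\HH(k\dt A\fm)
\end{equation}
is injective; cf.\ \cite{Lv}. By Golod's construction \cite[\S5.2]{Av}, a minimal free resolution $G$ of $k$ has a graded direct summand $\KK\oplus V$. Here $\KK$ is a subcomplex, and $\partial$ maps a basis of $V$ to cycles of $\KK$ that represent a basis of $\HH_{\ge1}(\KK)$. Let $Z\subseteq\fm\KK$ be the module of cycles of positive degree in $\KK$.

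Each cycle $z\in\fm\KK$ can be written as $\partial(y+v)$ with $y\in\KK$ and $v\in V$. Suppose that $z=\partial g$ with $g\in\fm G$. Then $y+v-g$ is a boundary, so it lies in $\fm G$. This gives $y\in\fm\KK$ and $v\in\fm V$. As $\partial v\in\fm Z=\partial(\KK_1Z)$, the cycle $z$ is a boundary in $\fm\KK$.

Now set $d=\operatorname{depth}A$ and choose a nonzero morphism $a\col k\to\Shift^dA$. Suppose it lifts to a ghost $a'\col k\to\Shift^d\fm$. Injectivity of \eqref{Levin} yields $\HH(\KK\otimes a')=0$, whence $\HH(\KK\otimes a)=0$. Since $\KK$ is self-dual up to shift, the composition $\KK\to k\xra{a}\Shift^dA$ is zero. So $a$ factors through the cone of $\KK\to k$. The homology of that cone has finite length and lies in degrees $\ge2$, so the cone has no nonzero morphism to $\Shift^dA$. This contradiction shows that $a$ is primitive.

(2). By (1) we may assume $I\ne\fn$, so that $(I:\fn)\subseteq\fn$. Choose $x\in\fn$ and $y\in(I:\fn)$ with $xy\notin\fn I$, and let $a\col k\to A$ send $1$ to the class of $y$. The only lift of $a$ to $\fm$ is the obvious one, $a'$.

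For a module $U$, identify $\Tor_1^A(k,U)$ with the kernel of $\fm\otimes_AU\to U$. Then $\Tor_1^A(k,a')$ sends $x\otimes1$ to $x\otimes y$. This element is nonzero, as is its image under the product map $(\fn/I)\otimes_P(\fn/I)\to\fn^2/\fn I$. So $a'$ is not a ghost.

(3). Let $\pi$ be an idempotent endomorphism of $\fm$ other than $0$ and $1$, and let $\gamma\col k\to\Shift\fm$ be the connecting morphism. Let $a$ be the composition of $(\Shift\pi)\gamma$ with $\Shift\fm\to\Shift A$. The lifts of $a$ to $\Shift\fm$ are the morphisms $(\Shift\pi)\gamma+\gamma c$ with $c\in k$. The map $\gamma$ identifies $\Tor^A_1(k,k)$ with $\fm/\fm^2$, and there such a lift induces $\pi+c$. This is not zero, because $\pi$ induces a nontrivial idempotent on $\fm/\fm^2$.

(4). Base change gives an isomorphism $\Ext_A(k,A)\cong\Ext_{\widehat A}(k,\widehat A)$, and it preserves ghosts.

(5). Set $B=A/(t)$. The functor $\RHom_A(B,-)$ from $\D(A)$ to $\D(B)$ is isomorphic to $\Shift^{-1}B\dt A-$, so it preserves ghosts. By adjunction, every morphism $k\to\Shift^sB$ in $\D(B)$ factors as
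\[
k\longrightarrow\RHom_A(B,k)\xra{\RHom_A(B,a)}\RHom_A(B,\Shift^{s+1}A)\simeq\Shift^sB
\]
for some $a\col k\to\Shift^{s+1}A$. If the composition is primitive, then so is $a$.
\end{proof}

\begin{subexample}\label{classes}
By (2), (4) and (5), every Burch ring in the sense of \cite{DKT} has a primitive Bass class. By (3) and (5), so does every ring whose maximal ideal is quasi-decomposable in the sense of \cite{NT}.

A ring with $\operatorname{edim}A-\operatorname{depth}A\le2$ is Golod or complete intersection, by a theorem of Scheja; see \cite[\S5.3]{Av}. Hence it is Gorenstein or has a primitive Bass class.

The same alternative holds when $A$ has length at most $5$. Indeed, we may assume $\operatorname{edim}A\ge3$, and then $\fm^2$ has length at most $1$. If $A$ is not Gorenstein, some socle element lies outside $\fm^2$, and (3) applies.
\end{subexample}

\subsection{Truncated resolutions}

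Primitive classes will be used only through the next result.

\begin{sublemma}\label{truncation}
Assume that $A$ has a primitive Bass class, and let $F$ be a minimal free resolution of a complex in $\D^{\mathsf b}_{\mathsf f}(A)$ that is not perfect.

For some integers $n$ and $i$ there is a morphism $k\to\Shift^iF_{>n}$ that is not a ghost.
\end{sublemma}

\begin{proof}
Let $\alpha\col\Shift^{-s}k\to A$ be a shift of a primitive class. Choose $n$ such that $F_n\ne0$ and $n-s>\sup\HH(F)$. Let $e\col A\to F_n$ be a split monomorphism. Consider the triangle
\[
\Shift^{-1}F_{>n}\xra{\ \partial\ }\Shift^nF_n\xra{\ \iota\ }F_{\ge n}\longrightarrow F_{>n}.
\]
The morphism $\partial$ is a ghost, because $F$ is minimal.

Minimality also shows that $k\otimes_AF$ has zero differential, so $e$ defines a chain map $\Shift^{n-s}k\to\Shift^{-s}k\otimes_AF$. By the choice of $n$, the composition
\[
\Shift^{n-s}k\longrightarrow\Shift^{-s}k\otimes_AF\xra{\ \alpha\otimes F\ }F
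\]
is zero in $\D(A)$. Follow it with the projection $F\to F_{\ge n}$. By naturality of $\alpha\otimes-$ with respect to that projection and to $\iota$, the result is $\pm\iota\circ\Shift^n(e\alpha)$.

Therefore $\Shift^n(e\alpha)=\partial\beta$ for some $\beta\col\Shift^{n-s}k\to\Shift^{-1}F_{>n}$. If $\beta$ were a ghost, then composing with a left inverse of $e$ would express $\Shift^n\alpha$ as a composition of two ghosts.
\end{proof}

\section{Hochschild homology of endomorphism complexes}

\emph{In this section $\sigma\col K\to S$ is a flat local homomorphism, essentially of finite type, of local rings with the same residue field $k$.}

\smallskip

We set $A=k\otimes_KS$ and $\Se=S\otimes_KS$; both rings are noetherian. For $N\in\D(S)$ we set
\[
\ov N=k\dt KN\in\D(A)\qquad\text{and}\qquad N^\dagger=\RHom_S(N,D^\sigma)\in\D(S),
\]
where $D^\sigma$ is the relative dualizing complex. The complexes in $\D^{\mathsf b}_{\mathsf f}(S)$ of finite flat dimension over $K$ form a thick subcategory $\Pf(\sigma)$, which contains $S$.

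\subsection{Gaps}

\begin{subdefinition}
A sequence $(E_i)$ of modules \emph{has bounded gaps} if there is an integer $w$ such that, for every $n\gg0$, one of $E_n,\dots,E_{n+w}$ is nonzero.
\end{subdefinition}

\begin{subremark}\label{gaps}
A sequence $(E_i)$ fails to have bounded gaps if and only if there are integers $n_r\to\infty$ such that for each $i$ one has $E_{n_r+i}=0$ when $r\gg0$.

For fixed $(n_r)$, the complexes $W$ for which the modules $\HH_i(W)$ have this property form a thick subcategory. It contains every complex with bounded homology. Consequently, if the homology of some object in the thick subcategory generated by $W$ and by complexes with bounded homology has bounded gaps, then so does the homology of $W$. The same holds for cohomology.
\end{subremark}

\subsection{A filtration of the Hochschild complex}\label{filtration}

Let $T=\Se\langle X\rangle$ be a Tate resolution of $S$ over $\Se$, with finitely many variables in each degree; see \ref{Tate}. The complex
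\[
C=S\otimes_{\Se}T=S\langle X\rangle
\]
represents $S\dt{\Se}S$. Let $c$ be the number of variables of degree one.

\begin{subdefinition}
The \emph{weight} of a monomial in the variables $X$ is the sum of the exponents of its variables of degrees one and two. Let $J_j\subseteq C$ be the $S$-linear span of the monomials of weight at least $j$.
\end{subdefinition}

\begin{sublemma}\label{J}
For each $j\ge0$ the following hold.
\begin{enumerate}[\quad\rm(1)]
\item $J_j$ is a subcomplex and an ideal of $C$. As a graded $S$-module it is free, and is a direct summand of $C$.
\item $J_j$ vanishes in degrees less than $2j-c$.
\item For each element $w$ of degree two in $k\otimes_SC$ one has $w^{(j)}\in k\otimes_SJ_j$.
\end{enumerate}
\end{sublemma}

\begin{proof}
Weights add under multiplication. In $C$ the variables of degree one are cycles, and the boundary of a variable of degree two is a linear combination of variables of degree one. By the Leibniz rule the differential does not lower weights, and (1) follows.

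Since the variables of degree one are exterior, they contribute at most $c$ to the weight of a monomial. This gives (2).

An element of degree two is a linear combination of variables of degree two and of products $xx'$ of variables of degree one. One has $(xx')^{(i)}=0$ for $i\ge2$, so (3) results from the formula for the divided powers of a sum.
\end{proof}

\begin{subremark}\label{adjunctions}
Regard $T$ as a complex of $S$-bimodules. Since $\sigma$ is flat, $T$ is a flat resolution of $S$ on either side. Hence $T\otimes_SU\to U$ is a quasi-isomorphism for every $S$-complex $U$.

If $U$ is a bounded below $A$-complex, then $T\otimes_SU$ is a free resolution of $U$ over $A$. For each $A$-complex $V$, the isomorphism
$\Hom_{\Se}(T,\Hom_k(U,V))\cong\Hom_A(T\otimes_SU,V)$
thus induces a natural isomorphism
\begin{equation}\label{adj fiber}
\Hom_{\D(\Se)}(S,\Hom_k(U,V))\cong\Hom_{\D(A)}(U,V).
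\end{equation}
In the same way, using an injective resolution of $N'$, one gets for $S$-complexes $N$ and $N'$ with bounded homology a natural isomorphism
\begin{equation}\label{adj total}
\Hom_{\D(\Se)}(S,\RHom_K(N,N'))\cong\Hom_{\D(S)}(N,N').
\end{equation}

For $u\in\Ext^m_A(k,k)$, let $\tilde u\col S\to\Shift^mk$ be the morphism in $\D(\Se)$ that corresponds to $u$ under \eqref{adj fiber}. The complex $E=T\otimes_Sk=A\langle X\rangle$ is a Tate resolution of $k$ over $A$, and
\[
k\otimes_AE=k\otimes_{\Se}T=k\otimes_SC.
\]
By construction, $u$ and $\tilde u$ define the same linear form on $\HH_m(k\otimes_SC)$. We denote it by $\langle u,-\rangle$.
\end{subremark}

\begin{sublemma}\label{powers}
Assume that $A$ is not regular. There is a class $\xi\in\Ext^2_A(k,k)$ with the following property.

For each nonzero $u\in\Ext_A^m(k,k)$ and each $j\ge0$ there is a cycle $z_j\in k\otimes_SJ_j$, of degree $m+2j$, such that $\langle u\circ\xi^j,z_j\rangle\ne0$.
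\end{sublemma}

\begin{proof}
Let $E'$ be an acyclic closure of $k$ over $A$, and set $\Gamma=k\otimes_AE'$. By \ref{closure}, $\Gamma$ has zero differential, $E'$ has a variable $x$ of degree two, and there is a chain derivation $\vartheta$ of $E'$, of degree $-2$, with $\vartheta(x^{(i)})=x^{(i-1)}$ for $i\ge1$. Let $\xi$ be the class of $\vartheta$.

Let $I_j$ be the ideal of $\Gamma$ generated by the elements $x^{(i)}$ with $i\ge j$; thus $I_j=\Gamma$ for $j\le0$. One has $\vartheta(I_j)\subseteq I_{j-1}$ and $x^{(i)}I_j\subseteq I_{j+i}$. For $y\in I_j$, the finite sum
\[
y'=\sum_{i\ge0}(-1)^ix^{(i+1)}\vartheta^i(y)
\]
therefore lies in $I_{j+1}$. The Leibniz rule gives $\vartheta(y')=y$. By induction, $\vartheta^j(I_j)=\Gamma$.

The class $u$ is a nonzero linear form on $\Gamma_m$, and $u\circ\xi^j$ is the form $u\vartheta^j$ on $\Gamma_{m+2j}$. So the latter is nonzero on some element $z'$ of $I_j$.

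Choose a morphism $\psi\col E'\to E$ of DG $A$-algebras with divided powers. It is a comparison map of resolutions of $k$. The image $z_j$ of $z'$ in $k\otimes_AE$ is a cycle, and by Lemma~\ref{J}(1) and (3) it lies in $k\otimes_SJ_j$.
\end{proof}

\subsection{Non-vanishing}

The next lemma connects the fiber with the total space. It does not require any morphism $k\to\Shift^i\ov N$ to lift from $A$ to $S$.

\begin{sublemma}\label{factor}
Let $N$ be in $\Pf(\sigma)$, and let $u\in\Ext^m_A(k,k)$ be a class that factors in $\D(A)$ through a shift of $\ov N$.

There is a morphism $\eta\col C\to N^\dagger\dt SN$ in $\D(S)$ such that the form $\langle u,-\rangle$ factors through $\HH_m(k\dt S\eta)$.
\end{sublemma}

\begin{proof}
Shifting $N$ does not change $N^\dagger\dt SN$, so we may assume that $u$ is a composition $k\xra{a}\ov N\xra{b}\Shift^mk$. We may also assume that $N$ is a bounded below complex of free $S$-modules, and $\ov N=k\otimes_KN$. By naturality of \eqref{adj fiber} with respect to $a$, the morphism $\tilde u$ factors in $\D(\Se)$ through $\Hom_k(\ov N,\Shift^mk)$.

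The modules $N_i$ are flat over $K$, so $\Ext_K^{>0}(N_i,k)=0$. Hence an injective resolution of $k$ over $S$ induces an isomorphism in $\D(\Se)$
\[
\Hom_k(\ov N,\Shift^mk)=\Hom_K(N,\Shift^mk)\simeq\RHom_K(N,\Shift^mk).
\]
By \eqref{adj total} and its naturality in $N'$, \emph{every} morphism from $S$ to the right-hand side factors through $\RHom_K(N,N)$. So $\tilde u$ factors as
\[
S\xra{\ \chi\ }\RHom_K(N,N)\longrightarrow\Shift^mk.
\]

Let $\eta$ be the composition of $S\dt{\Se}\chi$ with the reduction isomorphism \eqref{reduction}. The form $\langle u,-\rangle$ is the map $\HH_m(k\dt{\Se}\tilde u)$. It factors through $\HH_m(k\dt{\Se}\chi)$, which is identified with $\HH_m(k\dt S\eta)$.
\end{proof}

\begin{subdefinition}
An $S$-complex $L$ is \emph{admissible} if $\HH(L)$ is bounded below and $\HH(k\dt SL)\ne0$.
\end{subdefinition}

For example, let $S\to R$ be a local homomorphism. By Nakayama's lemma, an $R$-complex whose homology is nonzero, bounded below and degreewise finite is admissible.

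\begin{subtheorem}\label{key}
Assume that $A$ is not regular. Let $N\in\Pf(\sigma)$ be a complex for which some morphism $k\to\Shift^i\ov N$ in $\D(A)$ is not a ghost.

If $W\to N^\dagger\dt SN$ is a morphism in $\D(S)$ whose cone has bounded homology, then for each admissible complex $L$ the homology of $W\dt SL$ has bounded gaps.
\end{subtheorem}

\begin{proof}
By Remark~\ref{ghosts}, some nonzero class $u\in\Ext^m_A(k,k)$ factors through $\Shift^i\ov N$. Let $\xi$ and $z_j$ be as in Lemma~\ref{powers}. Each class $u\circ\xi^j$ also factors through a shift of~$\ov N$. So Lemma~\ref{factor} gives a morphism $\eta_j\col C\to N^\dagger\dt SN$ such that the class of $z_j$ has nonzero image under $\HH(k\dt S\eta_j)$.

Let $j$ be so large that the cone of $W\to N^\dagger\dt SN$ has no homology in degrees $\ge2j-c$. By Lemma~\ref{J}(2), the restriction of $\eta_j$ to $J_j$ lifts to a morphism $\lambda_j\col J_j\to W$. The image $w_j$ of the class of $z_j$ in $\HH(k\dt SW)$ is then nonzero.

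We may assume that $L$ is a complex of free $S$-modules that vanishes in degrees less than some integer $p$. Choose a cycle $l\in k\otimes_SL$ with nonzero class, and let $q$ be its degree. The complex
\[
G=(J_j\otimes_SL)_{\le 2j+m+q}
\]
consists of free modules, and is concentrated in the interval
\begin{equation}\label{window}
[\,2j-c+p,\ 2j+m+q\,].
\end{equation}
The element $z_j\otimes l$ is a cycle in $k\otimes_SG$. Under the morphism
\[
\phi\col G\subseteq J_j\otimes_SL\xra{\ \lambda_j\otimes L\ }W\dt SL
\]
its class maps to the nonzero element $w_j\otimes[l]$ of
\[
\HH(k\dt SW\dt SL)\cong\HH(k\dt SW)\otimes_k\HH(k\dt SL).
\]
Thus $\phi$ is nonzero in $\D(S)$. Filtering $G$ by its terms, one concludes that $W\dt SL$ has nonzero homology in some degree in the interval \eqref{window}. This holds for all $j\gg0$, and $c,m,p,q$ do not depend on $j$.
\end{proof}

\section{Flat scheme-maps}

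\emph{Schemes are noetherian; scheme-maps are separated and essentially of finite type.}

\subsection{Local statements}

Let $\sigma\col K\to S$ and $A$ be as in Section 2, and assume that $A$ has a primitive Bass class.

\begin{subremark}\label{choose N}
Suppose that $M\in\Pf(\sigma)$ is not perfect over $S$, and let $F$ be its minimal free resolution. Then $k\otimes_KF$ is a minimal free resolution of $\ov M\in\D^{\mathsf b}_{\mathsf f}(A)$, and it is unbounded. So $\ov M$ is not perfect, and $A$ is not regular.

Truncation commutes with $k\otimes_K-$. Hence Lemma~\ref{truncation} gives an integer $n$ such that $N=F_{>n}$ satisfies the hypothesis of Theorem~\ref{key}. With $P=F_{\le n}$ there is a triangle
\begin{equation}\label{triangle}
P\longrightarrow M\longrightarrow N\longrightarrow\Shift P
\end{equation}
in $\Pf(\sigma)$, and $P$ is perfect.
\end{subremark}

\begin{subproposition}\label{local AR}
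Assume that $K$ has a dualizing complex. If $M\in\Pf(\sigma)$ is not perfect, then the sequence $\Ext^i_S(M,M\oplus S)$ has bounded gaps.
\end{subproposition}

\begin{proof}
Let $D_K$ be a dualizing complex for $K$. Then $D_S=D^\sigma\dt KD_K$ is one for $S$, and $L=S\otimes_KD_K$ is admissible. Choose $N$ as in Remark~\ref{choose N}. By Theorem~\ref{key}, the homology of $N^\dagger\dt SN\dt SL$ has bounded gaps.

From \eqref{dual} one gets $N^\dagger\dt SL\simeq\RHom_S(N,D_S)$. Adjunction and biduality then give
\[
\RHom_S(N^\dagger\dt SN\dt SL,\,D_S)\simeq\RHom_S(N,N).
\]
By \ref{dualizing}, the sequence $\Ext^i_S(N,N)$ has bounded gaps.

The triangle \eqref{triangle} shows that $\RHom_S(N,N)$ lies in the thick subcategory generated by $\RHom_S(M,M\oplus S)$ and $M\oplus S$. Now apply Remark~\ref{gaps}.
\end{proof}

\begin{subproposition}\label{local Tachikawa}
If $A$ is not Gorenstein, then for each admissible complex $L$ the homology of $D^\sigma\dt SD^\sigma\dt SL$ has bounded gaps.
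\end{subproposition}

\begin{proof}
Set $M=D^\sigma$. By \ref{relative}, one has $M\in\Pf(\sigma)$ and $M^\dagger\simeq S$, and $\ov M$ is a dualizing complex for $A$. As $A$ is not Gorenstein, $M$ is not perfect. Choose a triangle \eqref{triangle}. It and its dual yield morphisms
\[
W:=\Shift^{-1}P^\dagger\dt SM\longrightarrow N^\dagger\dt SM\longrightarrow N^\dagger\dt SN.
\]
Their cones are $M^\dagger\dt SM\simeq D^\sigma$ and $N^\dagger\dt S\Shift P$, and both have bounded homology. Hence so does the cone of the composition. By Theorem~\ref{key}, the homology of $W\dt SL$ has bounded gaps.

Since $P$ is perfect, $P^\dagger$ lies in the thick subcategory generated by $D^\sigma$. So $W\dt SL$ lies in the one generated by $D^\sigma\dt SD^\sigma\dt SL$, and Remark~\ref{gaps} applies.
\end{proof}

\subsection{Pointed fibers}

Let $f\col X\to Y$ be flat, let $x$ be a point of $X$, and set $y=f(x)$.

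\begin{subdefinition}
The \emph{pointed fiber} $A_x$ is the localization of $k(x)\otimes_{\OO_{Y,y}}\OO_{X,x}$ at the kernel of its product map to $k(x)$.
\end{subdefinition}

\begin{subremark}\label{model}
By \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA} there is a flat local homomorphism $\OO_{Y,y}\to K$, with $K$ complete, whose closed fiber is the extension $k(x)$ of $k(y)$. Let $S$ be the localization of $K\otimes_{\OO_{Y,y}}\OO_{X,x}$ at the kernel of its product map to $k(x)$.

Then $\sigma\col K\to S$ is as in Section 2, and its fiber is $A_x$. The ring $K$ has a dualizing complex, and the homomorphism $\OO_{X,x}\to S$ is flat and local.
\end{subremark}

\subsection{Perfect complexes and Gorenstein maps}

As in \cite[\S2.1]{AIL}, a complex on $X$ is \emph{perfect relative to} $f\col X\to Y$ if it has bounded coherent cohomology and finite flat dimension over $Y$. The map $f$ is \emph{perfect} if $\OO_X$ has this property.

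\begin{subtheorem}\label{global AR}
Let $f\col X\to Y$ be flat, and let $x\in X$ be a point such that $A_x$ has a primitive Bass class. Set $R=\OO_{X,x}$.

If a complex $F$ is perfect relative to $f$, then either $F_x$ is perfect over $R$, or the sequence $\Ext^i_R(F_x,F_x\oplus R)$ has bounded gaps.
\end{subtheorem}

\begin{proof}
With $\sigma$ as in Remark~\ref{model}, the complex $M=S\otimes_RF_x$ is in $\Pf(\sigma)$. As $R\to S$ is flat and local, $M$ is perfect if and only if $F_x$ is, and
\[
\Ext^i_S(M,M\oplus S)\cong S\otimes_R\Ext^i_R(F_x,F_x\oplus R).
\]
The assertion follows from Proposition~\ref{local AR}.
\end{proof}

\begin{subcorollary}
With $f$, $x$ and $R$ as in the theorem, let $F$ be a coherent $\OO_X$-module that is flat over $Y$.

If\/ $\Ext^i_R(F_x,F_x\oplus R)=0$ for all $i>0$, then $F_x$ is free.
\end{subcorollary}

\begin{proof}
By the theorem $F_x$ has finite projective dimension. If $F_x\ne0$, that dimension is the largest $i$ with $\Ext^i_R(F_x,R)\ne0$.
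\end{proof}

\begin{subtheorem}\label{global Tachikawa}
Let $Z\xra{g}X\xra{f}Y$ be scheme-maps, with $f$ flat and $g$ perfect. Let $z\in Z$ be a point such that $A_{g(z)}$ is not Gorenstein and has a primitive Bass class. Set $R=\OO_{Z,z}$.

If $C$ is a dualizing complex for $R$, or is the stalk at $z$ of $(fg)^!\OO_Y$, then the sequence $\Ext^i_R(C,R)$ has bounded gaps.
\end{subtheorem}

\begin{proof}
Set $x=g(z)$ and $y=f(x)$, and choose $\sigma\col K\to S$ as in Remark~\ref{model}. Let $R'$ be the localization of $S\otimes_{\OO_{X,x}}R$ at the kernel of its product map to $k(z)$.

The local homomorphism $\tau\col S\to R'$ is essentially of finite type and has finite flat dimension. The local homomorphism $R\to R'$ is flat. Its closed fiber is a localization of $k(x)\otimes_{k(y)}k(z)$, so it is Gorenstein. It suffices to prove that $\Ext^i_{R'}(C',R')$ has bounded gaps, where $C'=R'\otimes_RC$.

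Let $D_K$ be a dualizing complex for $K$. By \ref{relative}, the complex
\[
D'=D^\tau\dt SD^\sigma\dt KD_K
\]
is dualizing for $R'$. Up to shift, one has
\[
C'\simeq D^\tau\dt SD^\sigma\dt KB
\]
with $B=D_K$ or $B=K$. In the first case this holds because $C'$ is dualizing, see~\ref{dualizing}; in the second it holds by flat base change. Consequently,
\[
C'\dt{R'}D'\simeq D^\sigma\dt SD^\sigma\dt SL
\qquad\text{with}\qquad
L=(D^\tau\dt KB)\dt{R'}(D^\tau\dt KD_K).
\]
The homology of $L$ is nonzero, bounded below and degreewise finite over $R'$. So $L$ is admissible, and by Proposition~\ref{local Tachikawa} the homology of $C'\dt{R'}D'$ has bounded gaps. It remains to apply \ref{dualizing}, in view of the isomorphism
\[
\RHom_{R'}(C'\dt{R'}D',\,D')\simeq\RHom_{R'}(C',R').\qedhere
\]
\end{proof}

A flat map $f$ is \emph{Gorenstein} if $f^!\OO_Y$ is invertible; equivalently, if its fibers are Gorenstein schemes. See \cite[\S2.4]{AIL}.

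\begin{subcorollary}\label{Gorenstein maps}
Let $f\col X\to Y$ be a flat map with diagonal $\delta$. Assume that each pointed fiber of $f$ is Gorenstein or has a primitive Bass class. The following conditions are equivalent.
\begin{enumerate}[\quad\rm(i)]
\item The map $f$ is Gorenstein.
\item The complex $\delta^!\OO_{X\times_YX}$ has bounded cohomology.
\item The complex $f^!\OO_Y\dt Xf^!\OO_Y$ has bounded cohomology.
\end{enumerate}
\end{subcorollary}

\begin{proof}
By \eqref{diagonal}, the complex in (ii) is $\RH_X(f^!\OO_Y,\OO_X)$. So when (i) holds the complexes in (ii) and (iii) are invertible.

If (i) fails, then the local ring of some fiber at some point $x$ is not Gorenstein. Neither is its flat local extension $A_x$, which therefore has a primitive Bass class. Now (ii) fails by Theorem~\ref{global Tachikawa}, with $g$ the identity. Condition (iii) fails by Proposition~\ref{local Tachikawa}, applied with $L=S$ to the homomorphism in Remark~\ref{model}, and by flat base change.
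\end{proof}

\begin{subexample}
Let $Y$ be any scheme. By Example~\ref{classes}, the corollary applies to every finite flat map $X\to Y$ of degree at most $5$.

It also applies when $X$ is flat over $Y$ and is a closed subscheme of a smooth $Y$-scheme $V$, with $\OO_X$ locally of projective dimension at most $2$ over $\OO_V$. Indeed, each pointed fiber is then a quotient of projective dimension at most $2$ of a regular local ring, so its embedding dimension exceeds its depth by at most $2$.
\end{subexample}

\section*{Background}

We state the results from duality theory, and from the theory of free resolutions, that are used in the text.

\appendix
\numberwithin{equation}{chunk}

\section{Relative dualizing complexes}

\begin{chunk}\label{relative}
Let $\sigma\col K\to S$ be a local homomorphism, essentially of finite type and of finite flat dimension. Factor it as $K\to Q\to S$, with $Q$ local and essentially smooth of relative dimension $d$ over $K$, and with $Q\to S$ surjective. The relative dualizing complex is
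\[
D^\sigma=\Shift^d\RHom_Q(S,\Omega^d_{Q|K}).
\]

The following facts are in \cite[\S\S2.1, 2.3 and Appendix B]{AIL}. The complex $D^\sigma$ represents $\sigma^!K$, and its formation commutes with flat base change and with localization. For $B\in\D^{\mathsf b}_{\mathsf f}(K)$ one has $\sigma^!B\simeq D^\sigma\dt KB$. Each complex in $\Pf(\sigma)$ is perfect over $Q$, and $(-)^\dagger=\RHom_S(-,D^\sigma)$ is a duality of $\Pf(\sigma)$. In particular, $D^\sigma\in\Pf(\sigma)$ and $(D^\sigma)^\dagger\simeq S$.

If $B$ is dualizing for $K$, then $\sigma^!B$ is dualizing for $S$; see \cite[Chapter V]{H}.

For $N\in\Pf(\sigma)$ the natural map is an isomorphism
\begin{equation}\label{dual}
N^\dagger\dt KB\simeq\RHom_S(N,D^\sigma\dt KB).
\end{equation}
This can be checked over $Q$, where it holds because $N$ and $S$ are perfect. When $\sigma$ is flat and $k$ is the residue field of $K$, perfection of $S$ over $Q$ also gives
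$k\dt KD^\sigma\simeq\Shift^d\RHom_{k\otimes_KQ}(k\otimes_KS,k\otimes_KQ)$.
This is a dualizing complex for $k\otimes_KS$, as $k\otimes_KQ$ is regular.
\end{chunk}

\begin{chunk}
Assume that $\sigma$ is flat. For $M\in\Pf(\sigma)$ and $N\in\D(S)$, the reduction theorem for Hochschild homology \cite[4.6]{AILN} gives an isomorphism in $\D(S)$
\begin{equation}\label{reduction}
S\dt{S\otimes_KS}\RHom_K(M,N)\simeq M^\dagger\dt SN.
\end{equation}
For a flat scheme-map $f\col X\to Y$ with diagonal $\delta$, \cite[6.5]{AILN} gives
\begin{equation}\label{diagonal}
\delta^!\OO_{X\times_YX}\simeq\RH_X(f^!\OO_Y,\OO_X).
\end{equation}
\end{chunk}

\begin{chunk}\label{dualizing}
Let $D$ be a dualizing complex for a local ring $R$; see \cite[Chapter V]{H}. It is unique up to shift, and it is perfect if and only if $R$ is Gorenstein. If $R\to R'$ is a flat local homomorphism with Gorenstein closed fiber, then $R'\otimes_RD$ is dualizing for $R'$; see \cite{AF}.

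The functor $\RHom_R(-,D)$ is a duality on complexes with degreewise finite homology, and it can be computed from a bounded complex of injective modules. So it carries an interval on which homology vanishes to an interval on which cohomology vanishes, and conversely, up to a bounded change of the endpoints. Therefore, for such a complex $W$, the sequence $\HH_i(W)$ has bounded gaps if and only if the sequence $\Ext^i_R(W,D)$ does.
\end{chunk}

\section{Tate resolutions}

\begin{chunk}\label{Tate}
Each surjective homomorphism of noetherian rings $Q\to R$ extends to a quasi-isomorphism $Q\langle X\rangle\to R$, called a \emph{Tate resolution}. The DG algebra $Q\langle X\rangle$ is obtained by adjoining finitely many variables in each positive degree: exterior variables in odd degrees and divided powers variables in even degrees. The monomials in these variables form a basis over $Q$.

This algebra has a system of divided powers, with $\partial(w^{(i)})=\partial(w)w^{(i-1)}$. Between any two Tate resolutions of $R$ over $Q$ there is a morphism of DG $Q$-algebras that preserves divided powers. See \cite{Tt} and \cite[Chapter 1]{GL}.
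\end{chunk}

\begin{chunk}\label{closure}
Let $(A,\fm,k)$ be a local ring. An \emph{acyclic closure} $E'$ of $k$ is a Tate resolution of $k$ over $A$ in which, at each step, the new variables kill a minimal set of generators of the homology to be removed. It has a variable of degree two if and only if $A$ is not regular.

For each variable $x$ of even degree there is an $A$-linear derivation $\vartheta$ of $E'$ that commutes with $\partial$ and satisfies $\vartheta(x^{(i)})=x^{(i-1)}$ for $i\ge1$. By the theorem of Gulliksen and Schoeller, $\partial(E')\subseteq\fm E'$. See \cite[\S1.6]{GL} or \cite[\S6.3]{Av}.
\end{chunk}

\end{document}
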